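# A short elementary proof of the Hoppen–Lefmann–Schmidt theorem on two-colored triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoppen, Lefmann and Schmidt proved that, for $2\le r\le 26$ and large $n$, the balanced complete bipartite graph is the unique $n$-vertex graph with the most $r$-edge-colorings in which no triangle has exactly two colors. We give a short, self-contained proof that uses neither the regularity lemma nor a stability argument. It treats all these values of $r$ at once and works for every $n\ge 10^5$.

## 1. Introduction

Write $[r]=\{1,\dots,r\}$. Call a coloring $E(G)\to[r]$ of a graph $G$ *good* if no triangle receives exactly two colors. Equivalently:

> **(T)** If two edges of a triangle have color $c$, then so does the third.

Let $f(G)$ be the number of good colorings of $G$. A graph is *extremal* if it maximizes $f$ among graphs with the same number of vertices. The balanced complete bipartite graph $T_2(n)$ has no triangles, so $f(T_2(n))=r^{\lfloor n^2/4\rfloor}$.

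**Theorem.** *Let $2\le r\le 26$ and $n\ge 10^5$. Every $n$-vertex graph $G$ satisfies*
$$f(G)\le r^{\lfloor n^2/4\rfloor},$$
*with equality if and only if $G\cong T_2(n)$.*

### Previous results

This problem is a variant of a question of Erdős and Rothschild. For sufficiently large $n$, the theorem was proved for $r=2$ by Balogh [2], for $r=3$ by Benevides, Hoppen and Sampaio [3], and for $r\le12$ by Hoppen and Lefmann [5]. Hoppen, Lefmann and Schmidt [6, Theorem 1.1] proved it for $r\le26$. It fails for $r\ge27$ (see [5, 6]).

The proof in [6] first establishes a stability result. That step uses the multicolor regularity lemma, an embedding lemma, Füredi's stability theorem and linear programming, with separate arguments for $r\le12$ and $r\ge13$. The exact result is then deduced from stability by a further theorem, imported from earlier work.

The strongest known result is due to Gupta, Pehova, Powierski and Staden [4]. For every $r\ge2$ and large $n$, they show that each extremal graph is a Turán graph with an even number of parts, and they recover the theorem of [6] as a special case. Their proof goes through a general regularity-based framework that reduces the problem to a finite optimization problem.

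### What is new

The contribution of this paper is the proof, together with the explicit threshold $10^5$ in place of one coming from the regularity lemma. We do not address the extremal graphs for $r\ge27$.

The new idea is to classify the good colorings of a complete multipartite graph by the *vertex sets of their monochromatic components*. There are at most $n^{rn}$ classes. Within a class, each edge either has a forced color or takes its color from a list, and the lists on any triangle are disjoint. This replaces regularity.

If the graph has at least three parts, then every list also misses a color. This gives a saving of $e^{-\Omega(n^2)}$ even when the third part is a single vertex, so no stability argument is needed.

The other ingredients are known. Lemma 1 is the edge deletion lemma of [3], a form of Zykov symmetrization, and we include a short proof. Counting through color lists is standard in this area; see [1]. Lemma 3 uses Turán's clique-removal induction together with the AM–GM inequality for disjoint lists, a combination that also appears in [6]. No result from the literature is assumed.

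Throughout, $2\le r\le26$, and the parts of a complete multipartite graph are nonempty. We put
$$\rho=r\sqrt{26/27},\qquad\text{so that}\qquad 1\le r-1<\rho<r.$$

## 2. Symmetrization

**Lemma 1** ([3]). *If $G$ is extremal and not complete multipartite, then $G-uv$ is extremal for some edge $uv$.*

*Proof.* Let $\varphi$ be a good coloring of an induced subgraph $H$, and let $x\notin V(H)$. Write $a_x(\varphi)$ for the number of ways to color the edges from $x$ to $H$ so that the coloring stays good. A triangle contains at most one vertex of an independent set $I$. Hence
$$f(G)=\sum_{\varphi}\ \prod_{x\in I}a_x(\varphi),\tag{1}$$
where $\varphi$ runs over the good colorings of $G-I$.

Let $x,y$ be distinct nonadjacent vertices of any extremal graph. By (1), this graph has $\sum a_xa_y$ good colorings. Replacing $y$ by a twin of $x$ (a nonadjacent vertex with the same neighbors) gives a graph with $\sum a_x^2$ good colorings. The opposite replacement gives $\sum a_y^2$. By extremality, neither number exceeds $\sum a_xa_y$, so $\sum(a_x-a_y)^2\le0$. Therefore:

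> **(S)** We have $a_x(\varphi)=a_y(\varphi)$ for every good coloring $\varphi$ of the graph with $x$ and $y$ deleted, and both replacements produce extremal graphs.

Since $G$ is not complete multipartite, it has an edge $uv$ and a third vertex $w$ adjacent to neither $u$ nor $v$. Let $H=G-\{u,v,w\}$. Replace $v$ by a twin $w'$ of $w$. By (S), the resulting graph $G'$ is extremal, and $\{u,w,w'\}$ is independent in it.

Let $\varphi$ be a good coloring of $H$ with $a_w(\varphi)>0$. Then $\varphi$ extends to a good coloring of $G'-\{u,w\}$. Extending it does not change $a_u$ or $a_w$, because $w'$ is adjacent to neither $u$ nor $w$. So (S), applied to $u,w$ in $G'$, gives $a_u(\varphi)=a_w(\varphi)$. Exchanging the roles of $u$ and $v$ gives $a_v(\varphi)=a_w(\varphi)$.

Now apply (1), summing over the good colorings of $H$. Terms with $a_w=0$ vanish, so
$$f(G-uv)=\sum a_ua_va_w=\sum a_ua_w^2=f(G')=f(G).\qquad\square$$

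## 3. Complete multipartite graphs

Consider a colored complete multipartite graph. A *$c$-component* is the vertex set of a connected component of the spanning subgraph formed by the edges of color $c$. Thus, for each $c$, the $c$-components partition the vertex set. Call a component *wide* if it meets at least three parts.

**Lemma 2.** *In a good coloring of a complete multipartite graph $G$, every edge with both ends in the same wide $c$-component has color $c$.*

*Proof.* Let $C$ be a wide $c$-component. A walk of color $c$ that visits all of $C$ cannot alternate between two parts. So it has three consecutive vertices in three different parts. By (T), they span a triangle of color $c$.

Let $S\subseteq C$ be a maximal set containing this triangle such that all edges of $G[S]$ have color $c$. Suppose that $S\ne C$. Then some $v\in C\setminus S$ sends an edge of color $c$ to $S$.

The set $N$ of all neighbors of $v$ in $S$ meets at least two parts, so $G[N]$ is connected. If $uu'$ is an edge of $G[N]$ and $vu$ has color $c$, then $vu'$ has color $c$ by (T). Hence all edges from $v$ to $S$ have color $c$. This contradicts the maximality of $S$. $\square$

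The next lemma is where the restriction $r\le 26$ matters.

**Lemma 3.** *Let $G$ be a complete multipartite graph on $n$ vertices. Suppose each edge $e$ has a possibly empty list $L(e)\subsetneq[r]$, and the three lists on any triangle are pairwise disjoint. Put $\ell(e)=\max\{1,|L(e)|\}$. Then*
$$\prod_{e\in E(G)}\ell(e)\le\rho^{n^2/4}.$$

*Proof.* Give each edge $e$ the *weight* $\log_\rho\ell(e)$. It lies in $[0,1]$, since $1\le\ell(e)\le r-1$. We must show that the total weight is at most $n^2/4$. We first prove:

> **(W)** If $k\ge4$, then any set of at most $k-1$ edges with pairwise disjoint lists has total weight at most $k/2$.

Edges with empty lists have weight $0$. Let $j\le k-1$ be the number of other edges in the set. If $j\le2$, their weight is at most $2\le k/2$.

If $j\ge3$, then $j^{2j}\ge27^{j-1}$. Indeed, $3^6=27^2$, $4^8>27^3$, $5^{10}>27^4$, and $j^2>27$ for $j\ge6$. The $j$ list sizes sum to at most $r$, so by AM–GM their product $P$ satisfies
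$$P^2\le\Big(\frac rj\Big)^{2j}\le r^{j+1}\Big(\frac r{27}\Big)^{j-1}\le r^{j+1}\Big(\frac{26}{27}\Big)^{(j+1)/2}=\rho^{j+1}\le\rho^k.$$
The third inequality uses $r\le26$ and $j-1\ge(j+1)/2$. This proves (W).

We now induct on $n$. Let $k$ be the number of parts. If $k\le2$, which includes $n=0$, there are at most $n^2/4$ edges and we are done.

Suppose $k=3$, and let the parts $V_1,V_2,V_3$ have sizes $n_1\ge n_2\ge n_3$. Let $\alpha,\beta,\gamma\in[0,1]$ be the average weights of the edges in the pairs $(V_1,V_2)$, $(V_1,V_3)$, $(V_2,V_3)$, respectively. By (W), each triangle has weight at most $2$. Averaging over all triangles gives $\gamma\le(1-\alpha)+(1-\beta)$, and hence
$$\gamma n_2n_3\le(1-\alpha)n_1n_2+(1-\beta)n_1n_3.$$
The total weight is therefore
$$\alpha n_1n_2+\beta n_1n_3+\gamma n_2n_3\le n_1(n_2+n_3)\le n^2/4.$$

Suppose $k\ge4$, and let $K$ consist of one vertex from each part. Every vertex of $G$, whether in $K$ or not, sends exactly $k-1$ edges to $K$. Any two of these edges lie in a common triangle, so by (W) they have total weight at most $k/2$.

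Thus the edges inside $K$ weigh at most $k^2/4$ in total, and the edges leaving $K$ weigh at most $k(n-k)/2$. By the induction hypothesis for $G-K$, the total weight is at most
$$\frac{k^2}4+\frac{k(n-k)}2+\frac{(n-k)^2}4=\frac{n^2}4.\qquad\square$$

**Proposition 4.** *If $G$ is a complete multipartite graph with $n$ vertices and at least three parts, then*
$$f(G)\le n^{rn}\rho^{n^2/4}.$$

*Proof.* The *profile* of a coloring records, for each color $c$, the partition of $V(G)$ into $c$-components. An $n$-set has at most $n^n$ partitions, so there are at most $n^{rn}$ profiles. Fix a good coloring $\chi$. It suffices to show that at most $\rho^{n^2/4}$ good colorings have the same profile as $\chi$.

Using this profile, define for each edge $uv$
$$L(uv)=\{c\in[r]:\ u\text{ and }v\text{ lie in the same }c\text{-component, and it is not wide}\}.$$

Consider any good coloring with this profile. If an edge lies inside a wide component, then its color is determined by the profile, by Lemma 2. Every other edge $e$ has its color in $L(e)$, because an edge of color $c$ always lies inside a $c$-component. So the number of good colorings with this profile is at most $\prod_e\max\{1,|L(e)|\}$.

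It remains to check the hypotheses of Lemma 3. Let $uvw$ be a triangle and let $c\in L(uv)$. The $c$-component of $u$ contains $v$ and is not wide, so it does not contain $w$. Hence
$$c\notin L(uw)\qquad\text{and}\qquad c\ne\chi(uw).$$
The first statement shows that the lists on a triangle are pairwise disjoint. The second shows that $L(uv)$ misses the color $\chi(uw)$. Since $G$ has at least three parts, every edge lies in a triangle, so every list is a proper subset of $[r]$. Lemma 3 now gives the required bound. $\square$

## 4. Proof of the theorem

Let $n\ge10^5$ and $t=\lfloor n^2/4\rfloor$. It suffices to show that every extremal graph on $n$ vertices is isomorphic to $T_2(n)$. Suppose not, and let $G$ be a counterexample with the fewest edges. We show that $f(G)<r^t=f(T_2(n))$, which contradicts extremality.

**Case 1: $G$ is complete multipartite.** If $G$ has at most two parts, then it has fewer than $t$ edges, since $G\not\cong T_2(n)$. So $f(G)<r^t$.

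Otherwise, Proposition 4 and the inequality $\ln(27/26)>1/27$ give
$$\ln\frac{f(G)}{r^t}\le rn\ln n+\frac{\ln r}4-\frac{n^2}8\ln\frac{27}{26}<26\,n\ln n+1-\frac{n^2}{216}.$$
For $n\ge10^5$ we have $\ln n<n/8000$. So the right side is less than $n^2/300+1-n^2/216$, which is negative.

**Case 2: $G$ is not complete multipartite.** By Lemma 1, $G-uv$ is extremal for some edge $uv$. By the choice of $G$, we have $G-uv\cong T_2(n)$. Thus $u$ and $v$ lie in the same part of $G-uv$, and they have $d\ge\lfloor n/2\rfloor$ common neighbors $x$.

Color the $d$ edges $vx$ last. Each has at most $r-1$ possible colors: one if $uv$ and $ux$ have the same color, and at most $r-2$ otherwise. Hence
$$f(G)\le r^{t+1-d}(r-1)^d=r^t\cdot r\Big(1-\frac1r\Big)^d\le r^t\cdot26\,e^{-d/26}<r^t.$$

This completes the proof. $\blacksquare$
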